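\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\BQP}{\mathsf{BQP}}
\newcommand{\sP}{\#\mathsf P}
\title{Semi-classical limits and the complexity of quantum invariants in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper studies the cost of computing $\mathrm{SU}_2$ quantum invariants when the topology has bounded width and the level $r$ is written in binary. For lens spaces, closed formulas give a running time polynomial in $\log r$. We show that in Heegaard genus two, additive approximation is already $\BQP$-hard and multiplicative approximation is $\sP$-hard. The same holds for colored Jones polynomials of two-bridge links and for Turaev--Viro invariants of triangulations of bounded treewidth. The proof identifies Dehn twists of the four-punctured sphere, in a semi-classical limit, with the pulses of a kicked quantum rotor, and runs an arbitrary quantum circuit on wave packets of this rotor.
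\end{abstract}

\section{Introduction}

The quantum invariants predicted by Witten and constructed in \cite{RT,BHMV} depend on a link or a 3-manifold and on an integer $r$, the level. Their computational complexity has mostly been studied at a fixed level, where it is governed by the width of the topological input. They are hard to approximate when the genus or the number of strands may grow. When the width is bounded, they are obtained by linear algebra in dimension polynomial in $r$.

A polynomial in $r$ is, however, exponential in the number of digits of $r$. In genus one this cost can be avoided: the invariants of lens spaces have closed formulas \cite{Jef,LL,Yam}, and their moduli can be evaluated in time polynomial in $\log r$. Our goal is to decide whether such a speed-up extends to higher genus, or to the other classes of bounded width for which efficient algorithms are known.

We consider three quantities. All integers in the input are written in binary, and we put $[N]=\sin(\pi N/r)/\sin(\pi/r)$ and $\kappa_r=\sqrt{2/r}\,\sin(\pi/r)$.
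\begin{itemize}
\item[(J)] Given $p,q,N,r$ with $p$ even and $N<r$, the number $[N]^{-2}|J_N(\mathcal L_{p/q})|$. Here $\mathcal L_{p/q}$ is the two-bridge link of fraction $p/q$, and $J_N$ is the colored Jones polynomial at $e^{2\pi i/r}$, with both components colored by the $N$-dimensional representation and $|J_N(\text{unknot})|=[N]$.
\item[(Z)] Given $r$ and a product $\phi$ of powers of Dehn twists on the surface of genus two, the number $\kappa_r|Z_r(M_\phi)|$. Here $M_\phi$ is the manifold with Heegaard gluing $\phi$, and $Z_r$ is the Witten--Reshetikhin--Turaev invariant.
\item[(TV)] Given $r$ and a triangulated closed orientable 3-manifold $M$ whose dual graph has treewidth at most $k_0$, the number $\kappa_r TV_r(M)^{1/2}$. Here $TV_r$ is the Turaev--Viro invariant and $k_0$ is a suitable absolute constant.
\end{itemize}
All three can be computed in polynomial time if $r$ is written in unary. We prove in Theorem \ref{hard} that, with $r$ in binary, \emph{deciding whether any one of them is at least $2/3$ or at most $1/3$ is $\BQP$-hard, and computing it up to a constant factor is $\sP$-hard.} Genus two and bridge number two are the least possible values. In (TV) the manifold is listed tetrahedron by tetrahedron, so the level is the only compressed part of the input.

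These statements follow from a single formula. Given a quantum circuit $U$ with $|U|$ gates and a precision $\nu$, we construct in polynomial time a color $N$, a level $r$, and a mapping class $\phi$ of the four-punctured sphere such that
$$\Big|\,|\la e_0,\rho_r(\phi)e_0\ra|-|\la 0|U|0\ra|\,\Big|\le 2^{-\nu}.$$
Here $\rho_r$ is the quantum representation with all four punctures colored by $N$, and $e_0$ is the unit vector of the trivial tangle. The class $\phi$ is a product of $O(|U|+\nu)$ powers of two Dehn twists.

Hardness at a fixed level was proved by Freedman, Larsen and Wang \cite{FLW} and Kuperberg \cite{Kup} for the Jones polynomial, and in \cite{AJKR,AL,BMS} for 3-manifolds. Aharonov and Arad \cite{AA} allowed the level to grow polynomially. More recently, hardness was shown to survive various topological restrictions \cite{Sam,EM}, and a dichotomy was obtained for fixed categories \cite{Gal}. In these results the width of the input is unbounded, as it must be. In the other direction, Burton, Maria and Spreer \cite{BMS} compute $TV_r$ with $r^{O(k)}$ operations per tetrahedron in treewidth $k$, and Maria \cite{Mar} gives algorithms of the same kind for links. These works leave open whether the power of $r$ can be replaced by a power of $\log r$. Our result shows that it cannot, even for constant treewidth, unless $\sP$ is computable in polynomial time. We know of no earlier hardness result for these invariants in bounded width.

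The known universality proofs distribute the qubits over many punctures or handles and use density theorems in a fixed dimension. Neither is available here, and we use semi-classical analysis instead. Once TQFT basis vectors are regarded as Fourier modes, curve operators become quantized trace functions. This point of view is due to March\'e and Paul \cite{MP} for the four-punctured sphere and to Detcherry \cite{Det} in general. In the regime $1\ll N\ll r$ it turns our two Dehn twists into the free evolution and the kicks of a rotor (Section \ref{s:rotor}). We concentrate $e_0$ into a narrow wave packet (Section \ref{s:conc}), and store the qubits in the digits of its position (Section \ref{s:pair}).

Several ingredients come from quantum physics. Squeezing a rotor by repeated kicks goes back to Averbukh and Arvieu \cite{AvA}, and the splitting of a packet at rational times is the fractional revival of \cite{AP}. The conjugation in Lemma \ref{Q} is used in control theory \cite{DN,CP}. Brenner, Dias and Koenig \cite{BDK} simulate circuits with a bounded number of oscillators and qubits of exponential energy, by means of controlled displacements. Our register is in the same spirit, with a different encoding. Here both the auxiliary qubit and the initial state have to be produced from two Dehn twists, with exponentially small error.

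We prove lower bounds only, and do not claim that the problems belong to $\BQP$. Our colors satisfy $r\ge N^4$, so nothing is asserted about the Kashaev invariant.

\section{Overview of the TQFT in small genus}

\subsection{TQFT spaces and Dehn twists}

We use the theory of \cite{BHMV} with Kauffman variable $-e^{i\pi/2r}$, in the conventions of \cite{MP}. The colors are $1,\dots,r-1$, the color $1$ is trivial, and $\la k\ra=\sin(\pi k/r)$. A closed surface $\Sigma$ with colored marked points has a Hermitian space $V_r(\Sigma)$, with a projective unitary action $\rho_r$ of its mapping class group.

A simple closed curve $\gamma$ splits $V_r(\Sigma)$ into an orthogonal sum, indexed by colors $l$, of spaces of the cut surface. This splitting is compatible with the mapping classes supported away from $\gamma$. On the summand $l$, the curve operator $T_r^\gamma$ and the Dehn twist $t_\gamma$ act by
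\begin{equation}\label{twist}
T_r^\gamma=-2\cos(\pi l/r),\qquad \rho_r(t_\gamma)=e^{i\pi(l^2-1)/2r}.
\end{equation}
A handlebody of genus $g$ determines a unit vector $v$, for which all colors are trivial. With the normalization $Z_r(S^3)=\kappa_r$, we have
\begin{equation}\label{heeg}
|Z_r(M_\phi)|=\kappa_r^{1-g}\,|\la v,\rho_r(\phi)v\ra|,
\end{equation}
and $TV_r=|Z_r|^2$, see \cite{Rob}. Only moduli will matter. We therefore allow every identity or approximation between operators to hold up to a scalar of modulus one, which does not depend on the vector to which they are applied.

\subsection{The four-punctured sphere and two-bridge links}

Let $N\ge2$ and $r\ge N^4$, and let $V$ be the space of the sphere with four points colored by $N$. Let $\gamma$ surround the points $1,2$, and let $\gamma'$ surround the points $2,3$. Then $V$ has an orthonormal basis $e_0,\dots,e_{N-1}$, where $e_c$ has color $2c+1$ on $\gamma$. Define $\Delta e_c=c(c+1)e_c$, and define $\Delta'$ in the same way from $\gamma'$. By (\ref{twist}),
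\begin{equation}\label{twists}
\rho_r(t_\gamma)=e^{2\pi i\Delta/r},\qquad \rho_r(t_{\gamma'})=e^{2\pi i\Delta'/r}.
\end{equation}

The matrix of $T_r^{\gamma'}$ is computed from the fusion rules in \cite[Section 3]{MP}; it is a $q$-Racah recurrence. For four equal colors it takes the following form after trigonometric simplification. Put $\alpha_{-1}=0$ and
$$\alpha_c=\frac{4\la N-c-1\ra\la N+c+1\ra\la c+1\ra^2}{\la 2c+2\ra}.$$
For a suitable choice of signs of the $e_c$, the operator $Y=T_r^{\gamma'}+2\cos(\pi/r)$ is symmetric and tridiagonal, with
\begin{equation}\label{Y}
Y_{c,c}=\frac{\alpha_c+\alpha_{c-1}}{\la 2c+1\ra},\qquad
Y_{c,c+1}=\frac{\alpha_c}{\sqrt{\la 2c+1\ra\la 2c+3\ra}}.
\end{equation}
By (\ref{twist}), $Y$ equals $4\la c\ra\la c+1\ra$ on the line where $\Delta'=c(c+1)$.

The trivial tangle joining $1$ to $2$ and $3$ to $4$ defines a multiple of $e_0$ of norm $[N]$. If $\phi$ is a product of powers of $t_\gamma$ and $t_{\gamma'}$, gluing two such tangles by $\phi$ gives a two-component two-bridge link $\mathcal L_{p/q}$, and
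\begin{equation}\label{jones}
|J_N(\mathcal L_{p/q})|=[N]^2\,|\la e_0,\rho_r(\phi)e_0\ra|.
\end{equation}
The fraction is the slope of $\phi(\gamma)$. It is obtained in polynomial time by multiplying $2\times2$ integer matrices.

\subsection{The torus}

The space of the torus has an orthonormal basis $v_1,\dots,v_{r-1}$. The twist about the meridian and the quarter turn act by
$$Tv_l=e^{i\pi l^2/2r}v_l,\qquad Sv_l=\sqrt{2/r}\,\sum_{l'}\la ll'\ra v_{l'}.$$
The two statements below are the congruence property and the Galois symmetry of this representation (compare \cite{Gil,CG}). We include a proof in order to fix the modulus.

\begin{lemma}\label{torus}
(i) Up to a scalar, $\rho_r(g)$ depends only on the class of $g\in\mathrm{SL}_2(\Z)$ modulo $4r$.

(ii) If $1\le N<r$ and $NN^*\equiv1\pmod{4r}$, then $ST^NST^{N^*}Sv_1$ is a multiple of $v_N$.
\end{lemma}
\begin{proof}
On functions on $\Z/2r$, let $\tilde T$ be the multiplication by $e^{i\pi l^2/2r}$, and let $\tilde S$ be the Fourier transform with kernel $(2r)^{-1/2}e^{i\pi ll'/r}$. Write $\mathbf 1_l$ for the indicator function of $l$, and identify $v_l$ with $(\mathbf 1_l-\mathbf 1_{-l})/\sqrt2$. Then $\tilde T,\tilde S$ restrict to $T,iS$ on odd functions.

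The operators $\Theta_{j,k}\mathbf 1_l=e^{i\pi(jk+2kl)/2r}\mathbf 1_{l+j}$ span all endomorphisms and depend only on $(j,k)$ modulo $4r$. Conjugation by $\tilde T$ and $\tilde S$ sends $\Theta_{j,k}$ to $\Theta_{j,k+j}$ and $\Theta_{-k,j}$, which is the standard action of the generators of $\mathrm{SL}_2(\Z)$. A word congruent to the identity modulo $4r$ thus commutes with every $\Theta_{j,k}$ and is scalar. This proves (i).

Completing the square, the value of $\tilde S\tilde T^{N^*}\tilde S\mathbf 1_1$ at $l$ is proportional to
$$\sum_{j\in\Z/2r}e^{i\pi(N^*j^2+2j(1+l))/2r}=\mathrm{const}\cdot e^{-i\pi N(1+l)^2/2r}.$$
Applying $\tilde T^N$ gives a multiple of $e^{-i\pi Nl/r}$, whose Fourier transform is a multiple of $\mathbf 1_N$. All these operators commute with $l\mapsto-l$, so (ii) follows.
\end{proof}

We also need short representatives of congruence classes. The argument is that of Gamburd and Shahshahani \cite{GS}.

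\begin{lemma}\label{short}
Given $g\in\mathrm{SL}_2(\Z)$ and $k\ge1$ in unary, one can find in polynomial time a word of length $O(k^3)$ in the standard generators and their inverses which is congruent to $g$ modulo $4\cdot3^k$.
\end{lemma}
\begin{proof}
Let $\Gamma_j$ be the principal congruence subgroup of level $4\cdot 3^j$. For $j\ge1$, the map $1+3^jy\mapsto y \bmod 3$ identifies $\Gamma_j/\Gamma_{j+1}$ with $\mathfrak{sl}_2(\mathbb F_3)$. The commutator $\Gamma_i\times\Gamma_j\to\Gamma_{i+j}$ induces the Lie bracket. The standard basis of $\mathfrak{sl}_2(\mathbb F_3)$ satisfies
$$y_0=[y_+,y_-],\qquad y_+=[y_+,y_0],\qquad y_-=[y_0,y_-].$$
Fix words representing this basis for $j=1$. Taking commutators of words of levels $\lfloor j/2\rfloor$ and $\lceil j/2\rceil$, we obtain words of length $O(j^2)$ representing it at level $j$. Now multiply $g$ by a word of bounded length to reach $\Gamma_1$, and then by at most six basis words at each level $j<k$ to reach $\Gamma_k$. The inverse of the product of these words is the required one.
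\end{proof}

\section{TQFT and the quantum rotor}\label{s:rotor}

From now on $C$ denotes an absolute constant, which may change from line to line. The finitely many constants that we use are built into the algorithms.

\subsection{Zonal functions on the sphere}

Let $\mathcal H$ be the space of square integrable functions on the unit sphere $S^2$ which depend only on $x=\cos\theta$, with the area normalized to $1$. We denote its orthonormal basis of Legendre polynomials by $(e_c)_{c\ge0}$, so that $e_0=1$ and $V\subset\mathcal H$. The operator $\Delta$ extends to the nonnegative Laplacian. The multiplication $X$ by $x$ is tridiagonal with zero diagonal, and
$$X_{c,c+1}=a_c=\frac{c+1}{\sqrt{(2c+1)(2c+3)}}.$$
A \emph{word} is a finite product of the unitary \emph{letters}
$$A(t)=e^{-it\Delta},\qquad B(K)=e^{iKx}\qquad(t,K\in\R).$$
We say that a word is computed in polynomial time if its parameters have polynomially many digits before the binary point and can be computed in polynomial time to any given number of digits. We also use the auxiliary operator $Q(K)=e^{-iKx^2/2}$.

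For a smooth real function $f$ we have
\begin{equation}\label{conj}
e^{-if}\Delta e^{if}=\Delta-2i\nabla f\cdot\nabla+i(\Delta f)+|\nabla f|^2,
\end{equation}
and $\Delta x=2x$, $|\nabla x|^2=1-x^2$. Put $\|\psi\|_k=\|(1+\Delta)^{k/2}\psi\|$. For $D\ge1$, we say that a smooth $\psi\in\mathcal H$ has \emph{frequency at most $D$} if $\|\psi\|\le1$ and $\|\psi\|_2\le D^2$. This implies $\|\psi\|_1\le D$. The letter $A(t)$ preserves such a bound. By (\ref{conj}), $B(K)$ and $Q(K)$ increase it by at most $C|K|$.

Errors will be estimated by Duhamel's inequality
\begin{equation}\label{duh}
\|e^{iH_1}\psi-e^{iH_0}\psi\|\le\sup_{0\le s\le1}\|(H_1-H_0)e^{isH_0}\psi\|,
\end{equation}
and by telescoping: if the $G_i$ are unitary, then
$$\|G_\ell\cdots G_1\psi_0-\psi_\ell\|\le\sum_i\|G_i\psi_{i-1}-\psi_i\|.$$
Thus regularity is required only of the comparison vectors $\psi_i$, and never of the true intermediate vectors.

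\begin{lemma}\label{Q}
If $\psi$ has frequency at most $D$ and $K,K'\ge1$, then
$$\big\|B(-K')A\big(-K/2K'^2\big)B(K')\psi-e^{iK/2}Q(K)\psi\big\|\le CK(D+K)^2/K'.$$
\end{lemma}
\begin{proof}
By (\ref{conj}), the first operator is $e^{iH_1}$, where
$$H_1=\frac K2(1-x^2)+\frac{K}{2K'^2}\big(\Delta-2iK'\nabla x\cdot\nabla+2iK'x\big).$$
Apply (\ref{duh}) with $H_0=K(1-x^2)/2$. The vectors $e^{isH_0}\psi$ have frequency at most $D+CK$.
\end{proof}

\subsection{Dehn twists as kicks}

\begin{proposition}\label{kick}
Let $G$ be a word with $\ell$ letters, and let $R=\ell+\sum|K|$, the sum being over its letters $B(K)$. Let $N\ge2$ and $r\ge N^4$. Replace each letter
\begin{itemize}
\item[-] $A(t)$ by $t_\gamma^m$, where $m$ is an integer with $|m+rt/2\pi|\le1$;
\item[-] $B(K)$ by $t_{\gamma'}^m$, where $m$ is an integer with $|m-rK/\pi N^2|\le1$.
\end{itemize}
The resulting mapping class $\phi$ satisfies $\|\rho_r(\phi)e_0-Ge_0\|\le CR^3/N^2$.
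\end{proposition}
\begin{proof}
Put $\hbar=\pi/r$. For $1\le k\le 2N+1$ we have $\la k\ra=\hbar k(1+O(\hbar^2N^2))$. Applied to the eigenvalues of $Y$, this gives $\|Y-4\hbar^2\Delta'\|\le C\hbar^4N^4$. Applied to (\ref{Y}), it gives, with errors $O(\hbar^4N^4)$,
$$Y_{c,c}\simeq2\hbar^2\big(N^2-c^2-c-1\big),\qquad Y_{c,c+1}\simeq2\hbar^2\big(N^2-(c+1)^2\big)a_c .$$
Define $X'=2\Delta'/N^2-1$ on $V$ and $X'=0$ on $V^\perp$. Then $\|X'\|\le1$. Up to an operator of norm $O(\hbar^2N^2)=O(N^{-6})$, the difference $X'-X$ is tridiagonal, and its entries in row $c$ are bounded by $C(c+1)^2/N^2$. This follows from the last display for $c<N$, and is obvious for $c\ge N-1$. Hence
$$\|(X'-X)\psi\|\le CN^{-2}\|\psi\|_2 .$$

By (\ref{twists}), $\rho_r(t_\gamma^m)$ and $\rho_r(t_{\gamma'}^m)$ are the restrictions to $V$ of $e^{2\pi im\Delta/r}$ and $e^{iK'X'}$, where $K'=\pi mN^2/r$. The choice of $m$ gives $|2\pi m/r+t|\le2\pi/r$ in the first case and $|K'-K|\le\pi/N^2$ in the second. Every vector met while applying $G$ to $e_0$, including during a letter, has frequency at most $CR$. By (\ref{duh}), a letter $A(t)$ contributes an error at most $CR^2/r$, and a letter $B(K)$ an error at most $C(1+|K|)R^2/N^2$. We conclude by telescoping.
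\end{proof}

\section{Concentration of the vector $e_0$}\label{s:conc}

For $0<w\le1/2$ and $wD\ge1$, a \emph{$(w,D)$-packet} is a smooth element of $\mathcal H$ of frequency at most $D$ and supported in $|x|\le w$. We fix an integer $b$, larger than an absolute constant, and put $\delta=2^{-b}$. The aim of this section is to turn the constant function into a packet for which $wD$ is only a small power of $1/w$.

\begin{proposition}\label{prep}
Given $b$ and $n\ge1$, one can compute, in time polynomial in $b+n$, a power of two $\lambda\ge\delta^{-100(n+3)}$ and a word $W_0$ with $O(b+\log n)$ letters, such that $W_0e_0$ is within $C(b+n)\delta$ of a $(\lambda^{-1},\lambda^{1.01})$-packet.
\end{proposition}

We use two steps, both of the form $A(t)Q(K)$. The first moves all the mass towards the equator, at a high cost in frequency. The second narrows a packet very quickly while changing $wD$ little.

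Put $f=-x^2/2$. For $0\le s\le1/2$, the map $\Phi_s(y)=\exp_y(s\nabla f(y))$ preserves longitudes and sends $\theta$ to $\theta+s\sin\theta\cos\theta$. It is a diffeomorphism of $S^2$. We write $\Phi=\Phi_{1/2}$.

\begin{lemma}\label{transport}
Let $\psi$ have frequency at most $D$, let $K\ge1$, and put $\psi'=A(1/4K)Q(K)\psi$. For every smooth real function $h$,
$$\Big|\int h|\psi'|^2-\int (h\circ\Phi)|\psi|^2\Big|\le C\|\nabla h\|_\infty D/K .$$
\end{lemma}
\begin{proof}
Since the $\Phi_s$ are diffeomorphisms, the method of characteristics gives a smooth solution of
$$\partial_sf_s+\tfrac12|\nabla f_s|^2=0,\qquad f_0=f,$$
for $0\le s\le 1/2$, and $\partial_s\Phi_s=\nabla f_s\circ\Phi_s$. Write $A(s/2K)Q(K)\psi=e^{iKf_s}\xi_s$. By (\ref{conj}),
$$\partial_s\xi_s+\mathcal D_s\xi_s=-\frac i{2K}\Delta\xi_s,\qquad \mathcal D_s=\nabla f_s\cdot\nabla-\tfrac12(\Delta f_s),\qquad\xi_0=\psi .$$
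The operator $\mathcal D_s$ is skew-adjoint of order one and does not depend on $K$. Therefore
$$\big|\partial_s\|\xi_s\|_1^2\big|=|\la\xi_s,[\Delta,\mathcal D_s]\xi_s\ra|\le C\|\xi_s\|_1^2,$$
and $\|\xi_s\|_1\le CD$.

The function $h_s=h\circ\Phi\circ\Phi_s^{-1}$ satisfies $\partial_sh_s+\nabla f_s\cdot\nabla h_s=0$ and $\|\nabla h_s\|_\infty\le C\|\nabla h\|_\infty$. The transport terms thus cancel in
$$\partial_s\int h_s|\xi_s|^2=\frac1K\,\mathrm{Im}\int\overline{\xi_s}\,\nabla h_s\cdot\nabla\xi_s .$$
It remains to integrate from $0$ to $1/2$.
\end{proof}

\begin{lemma}\label{focus}
Let $\psi$ be a $(w,D)$-packet and $K=D/w^2$. Then $\psi'=A(1/2K)Q(K)\psi$ has frequency at most $CD/w$, and $\|x\psi'\|\le Cw^2$.
\end{lemma}
\begin{proof}
Put $\xi=Q(K)\psi$ and $\tau=1/2K$. On the support of $\psi$ we have $|\nabla f|\le w$, so (\ref{conj}) gives
$$\|\xi\|_2\le D^2+2KwD+CK+K^2w^2\le C(D/w)^2 .$$
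This proves the first claim.

The second derivative of $A(-t)XA(t)$ is $-A(-t)[\Delta,[\Delta,X]]A(t)$, and the double commutator is a differential operator of order two. By Taylor's formula,
$$A(-\tau)XA(\tau)\xi=x\xi+2i\tau(x\xi-\nabla x\cdot\nabla\xi)+O(\tau^2\|\xi\|_2).$$
The remainder is $O(w^2)$. Since $\nabla f=-x\nabla x$ and $2\tau K=1$, the other terms add up to
$$Q(K)\big(x^3\psi+2i\tau x\psi-2i\tau\nabla x\cdot\nabla\psi\big).$$
This has norm at most $w^3+2\tau+2\tau D\le Cw^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prep}]
Fix a smooth function $\chi$ with values in $[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. We shall use the following truncation. If $\psi$ has frequency at most $D$, $wD\ge1$ and $\|x\psi\|\le C\delta w$, then $\chi(x/w)\psi$ is a $(w,CD)$-packet within $C\delta$ of $\psi$.

\emph{Transport.} On $(0,\pi/2)$ the ratio $\cot\Phi(\theta)/\cot\theta$ lies in $(0,1)$, and its limits at the endpoints are $2/3$ and $1/2$. By compactness and symmetry, there is $\varrho<1$ such that $|\cot\Phi(\theta)|\le\varrho|\cot\theta|$ for all $\theta$. Hence, for every $\ell$,
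$$\int x^2\circ\Phi^\ell\le\varrho^\ell\int_0^\pi|\cot\theta|\,\frac{\sin\theta}2\,d\theta=\varrho^\ell .$$
Start from $\psi_0=e_0$ and put
$$\psi_j=A(1/4K_j)Q(K_j)\psi_{j-1}\qquad(1\le j\le\ell),$$
where $K_j$ is $4^\ell$ times the frequency bound obtained for $\psi_{j-1}$. Each step multiplies this bound by at most $C4^\ell$. The gradient of $x^2\circ\Phi^{\ell-j}$ is bounded by $2^{\ell+1}$. Applying Lemma \ref{transport} to this function at step $j$, we get
$$\|x\psi_\ell\|^2\le\varrho^\ell+C\ell2^{-\ell}.$$
For a suitable $\ell=O(b)$, this is at most $\delta^6$. Truncation then gives a $(w_0,D_0)$-packet with $w_0=\delta^2$ and $D_0=2^{O(b^2)}$.

\emph{Focusing.} Lemma \ref{focus}, followed by truncation, takes a $(w_k,D_k)$-packet to a $(w_{k+1},D_{k+1})$-packet with error $C\delta$, where
$$w_{k+1}=w_k^2/\delta,\qquad D_{k+1}=CD_k/w_k .$$
Thus $w_k=\delta^{2^k+1}$, while $w_kD_k=w_0D_0(C/\delta)^k=2^{O(b^2+kb)}$. We stop at the first $k$ for which
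$$\lambda:=1/w_k\ge\max\big(w_kD_k,\ \delta^{-(n+3)}\big)^{100}.$$
Then $2^k=O(b+n)$ and $D_k\le\lambda^{1.01}$.

\emph{Removing $Q$.} Each of the $\ell+k$ operators $Q(K)$ has been applied to a comparison vector with a known frequency bound $D$. We replace it by the three letters of Lemma \ref{Q} with $K'=K(D+K)^2/\delta$, at a cost of $C\delta$. This does not change the comparison vectors. All parameters have polynomially many digits, and the total error is at most $C(\ell+k)\delta$.
\end{proof}

\section{Pairings of TQFT vectors and quantum circuits}\label{s:pair}

\subsection{From the sphere to the circle}

We keep $\delta$, $n$ and $\lambda$ as in Proposition \ref{prep}, and put $c_0=\lambda^3$ and $L=2c_0+1$. Embed $\mathcal H$ isometrically in $L^2(\R/2\pi\Z)$ by
$$e_c\longmapsto e^{i(c-c_0)\vartheta}.$$
Let $P=-i\partial_\vartheta$ and $\|F\|_{H^k}=\|(1+P^2)^{k/2}F\|$. We extend $X$ by $0$ on $\mathcal H^\perp$, and $\Delta$ by the formula $(P+c_0)(P+c_0+1)$. The letters then become unitary operators on the circle which preserve $\mathcal H$, and up to a scalar
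\begin{equation}\label{Acirc}
A(t)=e^{-it(P^2+LP)}.
\end{equation}
In the Fourier basis $X-\cos\vartheta$ is tridiagonal with bounded entries. Since $a_c=1/2+O((c+1)^{-2})$, these entries are $O(c_0^{-2})$ in the rows where $|P|\le c_0/2$. Therefore
\begin{equation}\label{Xcirc}
\|(X-\cos\vartheta)F\|\le Cc_0^{-k}\|F\|_{H^k}\qquad(k=1,2).
\end{equation}

We write a function $F$ on the circle as a pair of functions of $u\in(-\pi/2,\pi/2)$, namely $F_0(u)=F(\pi/2+u)$ and $F_1(u)=F(3\pi/2+u)$. The index $0$ or $1$ will be an auxiliary qubit. In terms of its Pauli matrices,
$$\cos\vartheta=-\sigma_z\sin u,\qquad\sin\vartheta=\sigma_z\cos u,\qquad(-1)^P=\sigma_x .$$

\begin{lemma}\label{boost}
If $\psi$ is a $(\lambda^{-1},\lambda^{1.01})$-packet, then $B(c_0)\psi$ is within $C\delta$ of a smooth function $F$ supported in $|u|\le\omega:=1/\delta\lambda$, with $\|F\|\le1$ and $\|F\|_{H^2}\le\lambda^{2.04}$.
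\end{lemma}
\begin{proof}
Put $\xi=B(c_0)\psi$. By (\ref{conj}),
$$\|(\Delta-c_0(c_0+1))\xi\|\le\lambda^{2.02}+2c_0\lambda^{1.01}+3c_0+c_0^2\lambda^{-2}\le Cc_0\lambda^{1.01}.$$
As $|c(c+1)-c_0(c_0+1)|\ge c_0|c-c_0|$ for $c\ge0$, we get $\|\xi\|_{H^1}\le C\lambda^{1.01}$. Moreover $\|X\xi\|\le\lambda^{-1}$, so (\ref{Xcirc}) with $k=1$ gives $\|u\xi\|\le C\lambda^{-1}$.

Consequently $\chi(2u/\omega)\xi$ is within $C\delta$ of $\xi$, and has $H^1$ norm at most $C\lambda^{1.01}$. Convolve it with a nonnegative mollifier of radius $\delta\lambda^{-1.01}\le\omega/2$. This adds an error $C\delta$, and the result has $H^2$ norm at most $C\lambda^{2.02}/\delta\le\lambda^{2.04}$.
\end{proof}

Call a smooth function $F$ \emph{localized} if $\|F\|\le1$, $\|F\|_{H^2}\le\lambda^{2.04}$, and $F$ is supported in $|u|\le\lambda^{-0.99}$.

\begin{lemma}\label{gates}
Each of the following operations is realized on all localized functions, with error at most $C\lambda^{-1/4}$, by an explicit word of bounded length:
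\begin{itemize}
\item[(i)] the Hadamard gate and the rotations $e^{i\beta\sigma_z}$, $|\beta|\le\pi$, of the auxiliary qubit;
\item[(ii)] the multiplication by $e^{-iK\sigma_zu}$, for $|K|\le\lambda$;
\item[(iii)] the controlled shift $(F_0(u),F_1(u))\mapsto(F_0(u),F_1(u-2d))$, for $|d|\le\lambda^{-0.99}$.
\end{itemize}
\end{lemma}
\begin{proof}
We begin with two estimates that need no assumption on the support. If $|\beta|\le\pi$ and $\|F\|_{H^2}\le C\lambda^{2.04}$, then by (\ref{Acirc})
$$\|A(\beta/L)F-e^{-i\beta P}F\|\le\pi\|P^2F\|/L\le C\lambda^{-0.96},$$
so we can translate by $\beta$. If $|K|\le C\lambda^{1.51}$, $\|F\|\le1$ and $\|F\|_{H^2}\le C\lambda^{3.02}$, then (\ref{duh}) and (\ref{Xcirc}) give
$$\|B(K)F-e^{iK\cos\vartheta}F\|\le C|K|\lambda^{3.02}/c_0^2\le C\lambda^{-1}.$$
We may thus replace $B(K)$ by $e^{iK\cos\vartheta}$ in all that follows.

(i) Since $L\equiv1\pmod4$, the letter $A(\pi/2)$ followed by the translation by $-\pi/2$ gives $e^{-i\pi P^2/2}$. This operator equals $1$ on even modes and $-i$ on odd modes, so it is $e^{-i\pi/4}e^{i\pi\sigma_x/4}$. Conjugating $B(\beta)$ by a translation of $\pi/2$ gives $e^{i\beta\sigma_z\cos u}$, which is $e^{i\beta\sigma_z}+O(\lambda^{-1.98})$ on the support. The Hadamard gate is $e^{i\pi\sigma_z/4}e^{i\pi\sigma_x/4}e^{i\pi\sigma_z/4}$ up to a scalar.

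(ii) Use $B(K)$. On the support we have $|K(\sin u-u)|\le\lambda^{-1.97}$.

(iii) Put $\tau=2\pi\lceil\lambda^{1/2}\rceil/L$, which is of order $\lambda^{-5/2}$, and $K=d/2\tau$. Then $|K|\le C\lambda^{1.51}$. Since $\tau L\in2\pi\Z$, we have $A(\tau)=e^{-i\tau P^2}$. Hence $B(-K)A(\tau)B(K)$ realizes
$$\exp\big(-i\tau(P-K\sin\vartheta)^2\big).$$
For $0\le s\le1$, consider $F^s=e^{-is\tau K^2}(F_0(u+sd),F_1(u-sd))$. It is supported in $|u|\le2\lambda^{-0.99}$ and satisfies $i\partial_sF^s=\tau(K^2-2K\sigma_zP)F^s$. Therefore
$$\big(\tau(P-K\sin\vartheta)^2-i\partial_s\big)F^s=\tau\big(P^2+2K\sigma_z(1-\cos u)P-iK\sigma_z\sin u-K^2\sin^2u\big)F^s .$$
The four terms on the right have norms $O(\lambda^{-0.46})$, $O(\lambda^{-1.95})$, $O(\lambda^{-1.98})$ and $O(\lambda^{-1.46})$. By Duhamel's formula the word sends $F$ to $F^1$, with error $C\lambda^{-0.46}$. A final translation by $d$ gives the controlled shift.
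\end{proof}

\subsection{Qubits as digits of the position}

A \emph{circuit} is a product of the gates Hadamard, $\mathrm{diag}(1,e^{i\pi/4})$ and controlled-$Z$. We consider a circuit $U$ on qubits $1,\dots,n$, and discard idle qubits so that $n\le2|U|$. We add a spare qubit numbered $0$.

\begin{proposition}\label{sim}
One can compute in polynomial time a word $G$ with $O(|U|)$ letters such that, for every $F$ as in Lemma \ref{boost},
$$\Big|\,|\la F,GF\ra|-\|F\|^2\,|\la0|U|0\ra|\,\Big|\le C|U|\delta .$$
\end{proposition}
\begin{proof}
Put $\varepsilon_j=\omega\delta^{-(n+1-j)}$ for $0\le j\le n$. Let $g$ be one of the two components $F_0,F_1$. For $z\in\{0,1\}$ and $y\in\{0,1\}^{n+1}$, let $E_g|z,y\ra$ be the function on the circle whose component $z$ is
$$g\Big(u-\sum_jy_j\varepsilon_j\Big)$$
and whose other component vanishes. Extend $E_g$ linearly. The points $\sum y_j\varepsilon_j$ are more than $2\omega$ apart, so these functions have disjoint supports. They are all supported in $|u|\le2\varepsilon_0\le\lambda^{-0.99}$. Hence $E_g$ sends every unit vector to a localized function.

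Lemma \ref{gates} provides three kinds of operations on the encoded vectors, each with error at most $C\delta$, since $\lambda^{-1/4}\le\delta$.
\begin{itemize}
\item[-] The Hadamard gate and the diagonal gates on the auxiliary qubit $z$.
\item[-] The operations $y_j\mapsto y_j\pm z$, given by (iii) with $d=\pm\varepsilon_j/2$. We use them only when the result is again $0$ or $1$.
\item[-] The gate $R_j|z,y\ra=(-i)^{y_j}(-1)^{zy_j}|z,y\ra$ and its inverse, given by (ii) with $K=\pm\pi/2\varepsilon_j$.
\end{itemize}
For the last one, observe that on the support of $E_g|z,y\ra$ we have
$$\frac{\pi u}{2\varepsilon_j}=\frac\pi2\sum_{i<j}y_i\delta^{-(j-i)}+\frac\pi2y_j+O(\delta),$$
and that the first sum belongs to $2\pi\Z$. This estimate is pointwise and uniform, so it holds in norm for all superpositions.

Let $\mathsf L_j$ be the following sequence: Hadamard on $z$, then $R_j$, Hadamard on $z$, $\mathrm{diag}(1,i)$ on $z$, and finally $y_j\mapsto y_j-z$. The first four operations send $|0,y\ra$ to $|y_j,y\ra$. Thus $\mathsf L_j$ moves the bit $y_j$ to the auxiliary qubit and resets $y_j$ to $0$. The reverse sequence $\mathsf L_j^{-1}$ moves it back.

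Suppose the auxiliary qubit is $0$. A one-qubit gate is performed on qubit $j$ by applying it to $z$ between $\mathsf L_j$ and $\mathsf L_j^{-1}$. For $i\neq j$, the sequence $\mathsf L_j^{-1}R_i\mathsf L_j$ multiplies $|0,y\ra$ by $(-i)^{y_i}(-1)^{y_iy_j}$. Followed by $\mathrm{diag}(1,i)$ on qubit $i$, it is the controlled-$Z$ gate.

We have $F=\sum_zE_{F_z}|z,0\ra$. Let $G$ be the word which applies $\mathsf L_0^{-1}$, then the gates of $U$, then $\mathsf L_0$. The first step stores the unknown value of $z$ in the spare qubit, and the last step restores it. The word and the scalars in Lemma \ref{gates} do not depend on $g$. So, up to a scalar and an error $C|U|\delta$,
$$GF=\sum_zE_{F_z}\big(|z\ra\otimes|0\ra\otimes U|0\ra\big).$$
By disjointness of supports, the product of the right side with $F$ is $(\|F_0\|^2+\|F_1\|^2)\la0|U|0\ra$.
\end{proof}

\subsection{A formula for pairings and the hardness theorem}

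\begin{theo}\label{formula}
Given a circuit $U$ and an integer $\nu\ge1$, one can compute, in time polynomial in $|U|+\nu$, an integer $N_0$ with the following property. For all $N\ge N_0$ and $r\ge N^4$ one can compute, in time polynomial in $|U|+\nu+\log r$, a product $\phi$ of $O(|U|+\nu)$ powers of $t_\gamma$ and $t_{\gamma'}$ such that
$$\Big|\,|\la e_0,\rho_r(\phi)e_0\ra|-|\la0|U|0\ra|\,\Big|\le2^{-\nu}.$$
\end{theo}
\begin{proof}
Let $W=B(c_0)W_0$. By Proposition \ref{prep} and Lemma \ref{boost}, the unit vector $We_0$ is within $C(b+n)\delta$ of a function $F$ to which Proposition \ref{sim} applies. In particular $\|F\|\ge1-C(b+n)\delta$. As $\la e_0,W^{-1}GWe_0\ra=\la We_0,GWe_0\ra$, we obtain
$$\Big|\,|\la e_0,W^{-1}GWe_0\ra|-|\la0|U|0\ra|\,\Big|\le C(b+|U|)2^{-b}.$$
Choose $b=O(\nu+\log|U|)$ so that the right side is at most $2^{-\nu-1}$. The word $W^{-1}GW$ has $O(|U|+\nu)$ letters, and its number $R$ from Proposition \ref{kick} has polynomially many digits. Choose $N_0\ge2$ with $CR^3/N_0^2\le2^{-\nu-1}$, and apply that proposition.
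\end{proof}

\begin{theo}\label{hard}
There is a constant $k_0$ such that, for each of the quantities (J), (Z) and (TV) of the introduction:
\begin{itemize}
\item[(i)] deciding whether it is at least $2/3$ or at most $1/3$, under the promise that one of these holds, is $\BQP$-hard under polynomial-time many-one reductions;
\item[(ii)] for every fixed $\Lambda>1$, computing it up to a factor $\Lambda$ is $\sP$-hard under polynomial-time Turing reductions.
\end{itemize}
\end{theo}
\begin{proof}
In Theorem \ref{formula}, let $N$ be the least power of $5$ with $N\ge N_0$, and let $r$ be the least power of $3$ with $r\ge N^4$. We first construct, in polynomial time, an instance of each problem whose value is exactly $|\la e_0,\rho_r(\phi)e_0\ra|$. For (J), this is (\ref{jones}).

\emph{Genus two.} Form a closed surface $\Sigma$ by joining the punctures $1,2$ with a tube and the punctures $3,4$ with another. The curve $\gamma$ separates $\Sigma$ into two one-holed tori. We use the handlebody in which $\gamma$ and the meridians of the tubes bound discs. Write $v_{l_1,l,l_2}$ for the basis vector with color $l$ on $\gamma$ and colors $l_1,l_2$ on the tubes, so that $v=v_{1,1,1}$.

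The vectors $v_{N,l,N}$ span a copy of $V$, on which $t_\gamma$ and $t_{\gamma'}$ act as before, and $e_0=v_{N,1,N}$. The vectors $v_{l_1,1,l_2}$ span the tensor square of the space of the torus. Since $N$ is prime to $4r$, Lemma \ref{torus}(ii), applied in both one-holed tori, gives a product $g$ of boundedly many powers of Dehn twists such that $\rho_r(g)v=e_0$. By (\ref{heeg}), the manifold $M=M_{g^{-1}\phi g}$ satisfies
$$\kappa_r|Z_r(M)|=|\la e_0,\rho_r(\phi)e_0\ra| .$$

\emph{Triangulations.} The class $g^{-1}\phi g$ is a product of powers of twists about six fixed curves: $\gamma$, $\gamma'$, and a meridian and a longitude in each one-holed torus. A power of the twist about a curve $\eta$ is realized by removing from $\Sigma\times[0,1]$ a solid torus around $\eta\times\{1/2\}$ and gluing it back by an explicit element of $\mathrm{SL}_2(\Z)$. Thus $M$ is a chain of such drilled products between two handlebodies, with solid tori glued in by matrices $g_i$.

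Using Lemma \ref{short}, replace each $g_i$ by a word of length $O(\log^3r)$ congruent to it modulo $4r$, and call the new manifold $M'$. The invariant is obtained by pairing the vector of the drilled manifold with the vectors $\rho_r(g_i)v_1$. By Lemma \ref{torus}(i), $|Z_r(M')|=|Z_r(M)|$.

Now $M'$ is assembled from polynomially many blocks taken from a fixed finite list: the handlebody, six drilled products, the solid torus, and the mapping cylinders of the generators of $\mathrm{SL}_2(\Z)$ and their inverses. Triangulate these blocks once and for all, compatibly with fixed triangulations of $\Sigma$ and of the torus. The blocks are glued along a tree. Root this tree, and attach to each node the tetrahedra of its block and of the parent block. This is a tree decomposition of the dual graph, whose width is bounded by an absolute constant $k_0$. Finally $\kappa_rTV_r(M')^{1/2}=\kappa_r|Z_r(M)|$.

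\emph{Proof of (i).} Amplify a $\BQP$ algorithm, copy its answer and undo the computation. This reduces any problem in $\BQP$ to deciding whether $|\la0|U|0\ra|\ge0.9$ or $|\la0|U|0\ra|\le0.1$. It suffices to take $\nu=3$.

\emph{Proof of (ii).} We use a standard search argument, as in \cite{AaA,Kup}. For a Boolean circuit $\mathsf f$ with $s$ inputs, computing $\Gamma=\sum_{\mathbf x}(-1)^{\mathsf f(\mathbf x)}$ is $\sP$-hard. Let $y$ be an integer with $|y|\le2^s$. Consider the Boolean function of $s+2$ bits which consists of two copies of $\mathsf f$ on one half of the cube, and equals $1$ at the first $2^s+y$ points of the other half. Its phase oracle, placed between two layers of Hadamard gates, gives a circuit $U_y$ with
$$\la0|U_y|0\ra=2^{-s-1}(\Gamma-y).$$

Fix $k$ with $(2\Lambda)^{1/k}\le1.1$. The amplitude of $U_y^{\otimes k}$ is zero or has modulus at least $2^{-k(s+1)}$. Apply the construction above to this circuit, with $2^{-\nu}\le2^{-k(s+1)}/4\Lambda^2$. An approximation of the invariant up to a factor $\Lambda$ then tells us whether $\Gamma=y$. If not, it gives a number $e$ within a factor $1.1$ of $|\Gamma-y|$.

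Start with $y=-2^s$. As long as $y<\Gamma$, replace $y$ by $y+\lceil e/1.1\rceil$. This preserves the inequality $y\le\Gamma$ and divides $\Gamma-y$ by at least $5$. After $O(s)$ steps we have found $\Gamma$.
\end{proof}

Taking connected sums with $S^1\times S^2$ shows that the statement for (Z) holds in every fixed genus $g\ge2$, with the normalization $\kappa_r^{g-1}|Z_r|$.

\subsection{A geometric interpretation of the construction}

The following picture is not needed for the proofs. The space $V$ quantizes the moduli space of flat $\mathrm{SU}_2$-connections on the four-punctured sphere with holonomy angles $\pi N/r$. For $r\ge N^4$ these angles are small, and the moduli space is close to the space of rhombi in $\R^3$. The operators $\Delta$ and $\Delta'$ are the squared lengths of the two diagonals, and the Dehn twists quantize the bending flows about them.

The vector $e_0$ is spread over the family of rhombi with one collapsed diagonal. Section \ref{s:conc} bends this family into a small neighborhood of a single rhombus. Almost every later letter moves wave packets along classical trajectories and changes their phases. The exception is $A(\pi/2)$, which splits each packet in two because the colors are integers. It is the repetition of this splitting that creates the exponentially many interfering terms of a quantum circuit.

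Two cases escape our method. The links in (J) have two components, and we have not treated two-bridge knots. Also, removing the large exponents in the proof for (TV) keeps the treewidth bounded, but gives no bound on the Heegaard genus. We do not know whether (Z) remains hard when the gluing map is a word of polynomial length in single Dehn twists.

\end{document}
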